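\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\title[Ulrich Schur Bundles on Two-Step Flag Varieties]{Ulrich Schur Bundles on Two-Step Flag Varieties: Counterexamples and a Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
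This paper disproves the conjecture of Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf that the flag variety $F(k_1,k_2;n)$, with its minimal polarization, has no irreducible equivariant Ulrich bundle when $k_1\ge3$ and $k_2-k_1\ge3$. Such a bundle exists on $F(12,16;17)$. It belongs to a two-parameter family in which $k_1$ and $k_2-k_1$ are both unbounded.

The paper then proves that this family contains every counterexample with $k_2=n-1$. If $k\ge3$ and $\beta=n-1-k\ge3$, the variety $F(k,n-1;n)$ carries an irreducible equivariant Ulrich bundle exactly when $\beta$ is a power of two and the dimension of the variety is an odd power of $\beta$. The bundle is then unique. This completes the classification on the varieties $F(k,n-1;n)$ and $F(1,k;n)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
This paper completes the list of irreducible equivariant Ulrich bundles on the flag varieties $F(k,n-1;n)$. The list contains an infinite family that was conjectured not to exist. A vector bundle $\cE$ on a smooth projective variety of dimension $N$ is \emph{Ulrich} if the twists $\cE(-1),\dots,\cE(-N)$ have no cohomology \cite[Prop.~2.1]{ESW}. For an irreducible equivariant bundle on $G/P$, twisting moves the highest weight along a line. By Bott's theorem \cite{Bott}, the Ulrich condition asks that this line, shifted by $\rho$, cross the root hyperplanes at $N$ consecutive integers.

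For the minimal polarization, Costa and Mir\'o-Roig solved this problem on Grassmannians \cite{CM}. Fonarev treated the isotropic Grassmannians \cite{Fonarev}, and Lee and Park the exceptional varieties of Picard rank one \cite{LP}. In higher Picard rank, Fang and Nakayama proved nonexistence in types $B$, $C$ and $D$ \cite[Thm.~1.1]{FN}, and Nakayama in types $E_6$, $F_4$ and $G_2$ \cite[Thm.~1.1]{Nakayama}. In type $A$, Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf proved nonexistence on flag varieties with at least three steps \cite[\S4]{CCHMW}.

The two-step flag varieties carry infinite families of examples. The same authors classified these on
\begin{equation}\label{eq:known}
\begin{gathered}
 F(1,n-1;n),\qquad F(2,n-1;n),\qquad F(2,n-2;n),\\
 F(k,k+1;n),\qquad F(k,k+2;n).
\end{gathered}
\end{equation}
They conjectured that $F(k_1,k_2;n)$ has no irreducible equivariant Ulrich bundle if $k_1\ge3$ and $k_2-k_1\ge3$ \cite[Conjs.~1.2 and~5.9]{CCHMW}. This would make their list complete in type $A$. Coskun and Jaskowiak proved the conjecture for $k_2-k_1=3$ \cite{CJ}, and the general case is recorded as open in \cite[\S1]{FN}. The present paper shows that it fails for $k_2-k_1=4$ and for every higher power of two.

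\subsection{Setting}
Let $F(k_1,k_2;n)$ be the variety of flags of subspaces of dimensions $k_1<k_2$ in $\C^n$, with tautological bundles $T_1\subset T_2$. Its \emph{block sizes} are
\[
 (\alpha,\beta,\gamma)=(k_1,\ k_2-k_1,\ n-k_2),
\]
and its dimension is $N=\alpha\beta+\beta\gamma+\alpha\gamma$. The polarization is always $\cO(1)=\det T_1^*\otimes\det T_2^*$. The irreducible equivariant bundles are the \emph{Schur bundles}
\[
 \cE_\lambda=\mathbb S^{\lambda'}T_1^*\otimes\mathbb S^{\lambda''}(T_2/T_1)^*
   \otimes\mathbb S^{\lambda'''}(\cO^n/T_2)^*.
\]
Here $\lambda=(\lambda'\,|\,\lambda''\,|\,\lambda''')\in\Z^n$ is nonincreasing in each block and is taken modulo constant sequences. Put $\rho=(n-1,\dots,1,0)$.

\subsection{Main theorems}

\begin{introtheorem}[Counterexamples]\label{thm:intro-existence}
Let $r\ge2$, let $e\ge3$ be odd, and put
\[
 \beta=2^r,\qquad k=\frac{\beta^e-\beta}{\beta+1}.
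\]
Then $F(k,k+\beta;k+\beta+1)$ carries an Ulrich Schur bundle. In particular, the conjecture of \cite{CCHMW} is false, and it remains false if the bound $3$ is replaced by any larger constant.
\end{introtheorem}

Theorem~\ref{thm:cubes} gives the weights explicitly. The first members of the family are the following.
\[
\begin{array}{ccr}
\toprule
 (r,e)&\text{Flag variety}&\text{Dimension}\\
\midrule
 (2,3)&F(12,16;17)&64\\
 (3,3)&F(56,64;65)&512\\
 (2,5)&F(204,208;209)&1024\\
 (4,3)&F(240,256;257)&4096\\
\bottomrule
\end{array}
\]
Example~\ref{ex:seventeen} checks the first of them directly.

\begin{introtheorem}[Classification on $F(k,n-1;n)$]\label{thm:intro-classification}
Suppose $k\ge3$ and $\beta=n-1-k\ge3$. The following conditions are equivalent:
\begin{enumerate}
\item $F(k,n-1;n)$ carries an Ulrich Schur bundle;
\item $\beta$ is a power of two and $\dim F(k,n-1;n)=\beta^e$ for an odd integer $e$.
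\end{enumerate}
When they hold, the bundle of Theorem~\ref{thm:intro-existence} is the only Ulrich Schur bundle on this variety.
\end{introtheorem}

The cases $k\le2$ and $\beta\le2$ occur in \eqref{eq:known}. Theorem~\ref{thm:intro-classification} therefore finishes the classification on every $F(k,n-1;n)$, and on the isomorphic variety $F(1,n-k;n)$.

Both proofs use a tiling of an interval by three sets of the form $X$, $2X+B$ and $-B$. The construction takes $X$ to be the union of alternate shells between nested $r$-dimensional cubes. The converse applies de Bruijn's induction for number systems \cite{deBruijn} at the two ends of the interval. A parity argument shows that the width of $B$ is odd. The tiling then becomes a functional equation of Mahler type, which is solved by sorting exponents according to their $2$-adic valuation.

\begin{remark}[Relation to the earlier classification]
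The reduction to integer sequences and the reflection symmetry are taken from \cite[\S3]{CCHMW}. That paper and \cite{CJ} also use the basic step of asking how the first uncovered integer can be covered. For $r=1$, the construction below gives bundles on $F(k,k+2;k+3)$ that already occur in \cite[\S5]{CCHMW}. The new bundles are those with $r\ge2$.
\end{remark}

\subsection{Questions beyond an outer block of size one}
The conjecture is settled by Theorem~\ref{thm:intro-existence}, but the classification in type $A$ is not finished. The block sizes that remain satisfy $\beta\ge4$, $\min(\alpha,\gamma)\ge2$ and $\max(\alpha,\gamma)\ge3$. This paper neither constructs nor excludes Ulrich Schur bundles in that range.

Section~\ref{sec:tilings} translates the Ulrich condition into a tiling problem, and Section~\ref{sec:cubes} constructs the counterexamples. Section~\ref{sec:ends} studies the two ends of a tiling. Sections~\ref{sec:even} and~\ref{sec:odd} treat even and odd width and prove the classification.

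\section{Wall-crossing parameters and tilings of an interval}\label{sec:tilings}
When the last block has size one, the parameters at which the weight crosses a wall form three sets of integers. The Ulrich condition says that these sets tile an interval (Proposition~\ref{prop:dictionary}).

\subsection{Notation for sets of integers}
All intervals are intervals of integers, and the length of an interval is its cardinality. For finite $S,T\subset\Z$, put $2S=\{2s:s\in S\}$. The sum $S+T$ is \emph{direct}, and is then written $S\oplus T$, if each of its elements has only one representation. Equivalently, $S$ and $T$ have no nonzero difference in common.

A \emph{run} of $S$ is a maximal interval contained in $S$. A \emph{gap} is the interval between two successive runs. Put
\[
 S(z)=\sum_{s\in S}z^s,\qquad \partial S=(1-z)S(z).
\]
A \emph{jump} of $S$ is an exponent $t$ that occurs in $\partial S$. Its coefficient is $1$ if a run begins at $t$, and $-1$ if a run ends at $t-1$. The symbol $O(z^M)$ denotes a series whose exponents are all at least $M$.

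\subsection{The Ulrich criterion}
\begin{definition}[Ulrich pairs]\label{def:pair}
An \emph{Ulrich pair} is a pair $(X,B)$ of nonempty finite sets of integers such that the sum $2X+B$ is direct, the sets $X$, $2X+B$ and $-B$ are pairwise disjoint, and
\[
 I=X\sqcup(2X\oplus B)\sqcup(-B)
\]
is an interval.
\end{definition}

The \emph{translate} $(X+t,B-t)$ is an Ulrich pair with interval $I+t$. The \emph{reflection} $(-X,-B)$ is an Ulrich pair with interval $-I$. The next statement is the criterion of \cite[\S3.2]{CCHMW} in these coordinates.

\begin{proposition}[Bundles and tilings]\label{prop:dictionary}
The Ulrich Schur bundles on $F(k,n-1;n)$ correspond bijectively to the Ulrich pairs with $|X|=k$ and $|B|=n-1-k$, up to translation. If $I=[1,N]$, the three blocks of $\lambda+\rho$ are $2X$, $-B$ and $\{0\}$, each in decreasing order.
\end{proposition}

\begin{proof}
Normalize $\lambda$ so that $\lambda+\rho=(a_1,\dots,a_\alpha\,|\,b_1,\dots,b_\beta\,|\,0)$. The entries decrease strictly in each block, and every such sequence occurs. Twisting by $\cO(-t)$ subtracts $2t$ from the first block and $t$ from the second. By Bott's theorem \cite{Bott}, a Schur bundle has no cohomology if and only if its weight plus $\rho$ has a repeated entry. Thus $\cE_\lambda(-t)$ has no cohomology exactly when $t$ is one of the $N$ numbers
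\begin{equation}\label{eq:walls}
 a_i/2,\qquad a_i-b_j,\qquad b_j.
\end{equation}
Hence $\cE_\lambda$ is Ulrich if and only if these numbers are $1,\dots,N$, each taken once. With $X=\{a_i/2\}$ and $B=\{-b_j\}$, this says that $(X,B)$ is an Ulrich pair with interval $[1,N]$. Every translation class contains exactly one pair with this interval.
\end{proof}

\subsection{Direct sums covering an initial segment}
The first lemma is the inductive step in de Bruijn's description of number systems \cite{deBruijn}; see \cite{Long} for finite intervals. We include the proof because the sum here is known only on an initial segment.

\begin{lemma}[Block structure]\label{lem:blocks}
Let $S,T$ be finite sets of nonnegative integers with direct sum, and let $h\ge1$. Suppose that $[0,M)\subseteq S\oplus T$, that $[0,h)\subseteq S$, and that $0,h\in T$. Then every element of $T$ below $M$, and every jump of $S$ below $M$, is a multiple of $h$.
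\end{lemma}

\begin{proof}
We prove the assertion in each block $J=[jh,jh+h)$ with $jh<M$, by induction on $j$. For $j=0$ it follows from directness. Let $j\ge1$. By induction, the sums $s+t$ with $s,t<jh$ form a union of blocks. If they cover $J$, then $J$ meets neither $S$ nor $T$.

Otherwise they miss $J$, and $jh$ lies in exactly one of $S$ and $T$. If $jh\in T$, then $[0,h)+jh$ covers $J$, so $J$ contains no other element of $S\cup T$. Suppose $jh\in S$. An element $t\in T\cap J$ would give the second representation $(jh+h-t)+t$ of $jh+h$. Thus $T\cap J=\varnothing$, and therefore $J\cap[0,M)\subseteq S$.
\end{proof}

\begin{lemma}[Agreement of the two ends]\label{lem:agreement}
Let $S,T$ be finite sets with minimum $0$ and direct sum. Put $S'=\max S-S$ and $T'=\max T-T$. If $[0,M)$ is contained in both $S\oplus T$ and $S'\oplus T'$, then $S$ and $S'$ agree below $M$, and so do $T$ and $T'$.
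\end{lemma}

\begin{proof}
Let $t\in(0,M)$ be the first point of disagreement. If $t$ were a sum of smaller elements of $S$ and $T$, directness would exclude it from all four sets. Hence $t$ lies in exactly one of $S,T$ and in exactly one of $S',T'$. It follows that $t$ belongs to $S\cap T'$ or to $S'\cap T$. In either case it is a common difference of $S$ and $T$, which is impossible.
\end{proof}

\section{Nested cubes: the counterexamples}\label{sec:cubes}
The operation $S\mapsto2S+B$ doubles a cube of digits when $B$ is the set of vertices of a unit cube. It therefore carries each shell between two successive cubes onto the next shell.

Fix $r\ge1$ and an odd integer $e\ge3$. For $0\le j\le e-1$, put
\[
 B_{r,e}=\Bigl\{\sum_{i=0}^{r-1}\varepsilon_i2^{ei}:\varepsilon_i\in\{0,1\}\Bigr\},
 \qquad
 P_j=\Bigl\{\sum_{i=0}^{r-1}t_i2^{ei}:-2^j\le t_i<2^j\Bigr\}.
\]
These sets satisfy $P_0\subset P_1\subset\dots\subset P_{e-1}$. Define
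\[
 X_{r,e}=(P_1\setminus P_0)\cup(P_3\setminus P_2)\cup\dots\cup(P_{e-2}\setminus P_{e-3}).
\]

\begin{theorem}[The cube family]\label{thm:cubes}
The pair $(X_{r,e},B_{r,e})$ is an Ulrich pair. Its interval is $P_{e-1}$, of length $2^{re}$.
\end{theorem}

\begin{proof}
The digits $-2^{e-1}\le t<2^{e-1}$ are $2^e$ consecutive integers. By uniqueness of expansions in base $2^e$, the set $P_{e-1}$ is an interval of length $2^{re}$, and each of its elements has a unique digit vector $(t_i)$.

The map $(t,\varepsilon)\mapsto2t+\varepsilon$ is a bijection from $[-2^j,2^j)\times\{0,1\}$ onto $[-2^{j+1},2^{j+1})$. Applying it to each digit gives $2P_j\oplus B_{r,e}=P_{j+1}$ for $0\le j\le e-2$. Consequently
\[
 2X_{r,e}\oplus B_{r,e}=(P_2\setminus P_1)\cup(P_4\setminus P_3)\cup\dots\cup(P_{e-1}\setminus P_{e-2}).
\]
Since $-B_{r,e}=P_0$, the three sets in Definition~\ref{def:pair} partition $P_{e-1}$.
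\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-existence}]
We have $|B_{r,e}|=\beta$. With $k=|X_{r,e}|$, counting the interval gives $k+k\beta+\beta=\beta^e$. Apply Proposition~\ref{prop:dictionary}. For $e=3$ the first two block sizes are $\beta^2-\beta$ and $\beta$, and both tend to infinity with $r$.
\end{proof}

\begin{example}[The bundle on $F(12,16;17)$]\label{ex:seventeen}
For $(r,e)=(2,3)$, translation by $37$ gives
\[
 \lambda+\rho=(92,90,88,86,76,70,60,54,44,42,40,38\mid37,36,29,28\mid0).
\]
The numbers \eqref{eq:walls} are as follows.
\[
\begin{array}{ll}
\toprule
 a_i/2&19,20,21,22,\ 27,\ 30,\ 35,\ 38,\ 43,44,45,46\\
 b_j&28,29,\ 36,37\\
 a_i-b_j,\quad a_i=38,40,42,44&1,\dots,16\\
 a_i-b_j,\quad a_i=54,60&17,18,25,26,\ 23,24,31,32\\
 a_i-b_j,\quad a_i=70,76&33,34,41,42,\ 39,40,47,48\\
 a_i-b_j,\quad a_i=86,88,90,92&49,\dots,64\\
\bottomrule
\end{array}
\]
Every integer from $1$ to $64$ occurs once, so $\cE_\lambda$ is Ulrich.
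\end{example}

\section{The two ends of a tiling: first runs and jumps}\label{sec:ends}
The rest of the paper proves the converse of Theorem~\ref{thm:cubes}. This section extracts the information visible near the endpoints of the interval.

\begin{theorem}[Classification of Ulrich pairs]\label{thm:pairs}
Every Ulrich pair with $|X|\ge3$ and $|B|\ge3$ is a translate of $(X_{r,e},B_{r,e})$ for some $r\ge2$ and some odd $e\ge3$.
\end{theorem}

The proof is completed in Section~\ref{sec:odd}. Until then, $(X,B)$ is an Ulrich pair with $\alpha=|X|\ge3$ and $\beta=|B|\ge3$.

\subsection{Normalized coordinates}
Translate so that $\min X=0$, and put
\[
 W=\max X,\qquad m=-\min B,\qquad U=B+m,\qquad w=\max U,\qquad q=2m-w.
\]
We call $w$ the \emph{width}. Let $h$ be the length of the first run of $U$. A star denotes the corresponding object for the normalized reflection $(X^*,B^*)=(W-X,-W-B)$. Thus
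\[
 U^*=w-U,\qquad m^*=W+w-m,\qquad q^*=2W-q.
\]
Adding $m$ to the tiling gives
\begin{equation}\label{eq:tiling}
 I+m=(2X\oplus U)\sqcup(q+U^*)\sqcup(m+X).
\end{equation}
The three pieces begin at the distinct integers $0$, $q$ and $m=(q+w)/2$. The interval $I+m$ begins at $\min(0,q)$. In particular,
\begin{equation}\label{eq:initial}
 [0,\min(q,m))\subseteq2X\oplus U\qquad\text{if }q>0.
\end{equation}
We will repeatedly use one consequence of directness: no run of $B$ is longer than the distance between two elements of $2X$.

\begin{lemma}[First runs]\label{lem:first-runs}
Suppose $q\ge q^*$. Then $q>0$ and $h\in2X$, so $h$ is even and every run of $B$ has length at most $h$. Moreover, one of the following holds:
\[
 \textup{(I)}\ \ q^*>0\ \text{ and }\ h^*=h\in2X^*;\qquad
 \textup{(II)}\ \ q^*=h^*;\qquad
 \textup{(III)}\ \ q^*=-h.
\]
\end{lemma}

\begin{proof}
First, $B$ is not an interval. Otherwise each gap of $X$ would have length divisible by $\beta$. Successive elements of $X$ differ by at least $\beta/2>1$, so they would differ by at least $\beta+1$. This would give
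\[
 \alpha(\beta+1)+\beta=|I|\ge2W+\beta\ge2(\alpha-1)(\beta+1)+\beta,
\]
contrary to $\alpha\ge3$. Hence $h<w$.

Next we show that $q>0$ implies $h\in2X$ or $q=h$. The interval $[0,h)$ is covered by $U$ in \eqref{eq:tiling}, and $h\notin U$. If $h\in2X+U$, then $h\in2X$. If $h\in q+U^*$, then $q=h$. If $h\in m+X$, then $m=h<q$ and $w=2m-q<h$, which is impossible.

The hypothesis gives $q\ge W>0$. If $q=h$, the first two positive elements of $2X$ exceed $h$ and $2h$, respectively, so $2W>2q$. This contradiction proves $h\in2X$. Directness now gives $U\cap[h,2h)=\varnothing$, and thus $w\ge2h$.

If $q^*>0$, the second paragraph applies to the reflection. It gives (II) or $h^*\in2X^*$. In the latter case $h\le h^*\le h$, which is (I). If $q^*<0$, the reflected tiling begins with $q^*+[0,h)$. The next integer $q^*+h$ is not in $q^*+U$, and it is smaller than $m^*=(q^*+w)/2$. It is therefore the least element $0$ of $2X^*+U^*$, which is (III).
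\end{proof}

\subsection{Congruences at the two ends}
\begin{lemma}[Alignment]\label{lem:alignment}
Suppose that $0<q<m$, that $h\in2X$, and that one of \textup{(I)--(III)} holds. Then $h$ divides $q$ and every element of $2X$ below $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:initial} and Lemma~\ref{lem:blocks}, the elements of $2X$ and the jumps of $U$ below $q$ are multiples of $h$. In case (III), this applies to $2W=q-h$ and finishes the proof.

In the other cases, suppose $h\nmid q$ and write $q-1=2x+u$ with $x\in X$ and $u\in U$. If $x>0$, then $u+1$ is below $q$ and is not divisible by $h$. It follows that $u+1\in U$ and $q\in2X+U$, which is impossible. Thus $q-1\in U$, and $t=q-1+h$ lies in $h+U$. If $h^*=h$, then $t$ also lies in $q+U^*$. If $h^*<h$, we are in case (II), and $t=2W+(h-h^*-1)$ also lies in $2W+U$. Since $2W\ne h$, both possibilities contradict \eqref{eq:tiling}.
\end{proof}

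In case (I), the reflection also satisfies $q^*>0$, $h^*\in2X^*$ and (I). The lemma is then available at both ends.

\begin{lemma}[Jumps modulo a common divisor]\label{lem:jumps}
Suppose $q>0$, and let $d$ divide $q$ and every element of $2X$. A jump $t$ of $U$ satisfies
\[
 t\equiv0\pmod d\quad\text{if }t<m,\qquad
 t\equiv w+1\pmod d\quad\text{if }t>m-W+1.
\]
\end{lemma}

\begin{proof}
Put $A=X(z^2)$, $A^*=X^*(z^2)$ and $c=\min(0,q^*)$. Multiplying the generating functions of \eqref{eq:tiling} and of its reflection by $1-z$ gives
\[
 A\,\partial U+z^q\,\partial U^*=1+O(z^m),\qquad
 z^{q^*}\partial U+A^*\,\partial U^*=z^c+O(z^{m^*}).
\]
The determinant $\Delta=AA^*-z^{2W}$ is a polynomial in $z^d$ with constant term one. Since $q+m^*=m+W$ and $q^*+m=m^*+W$, Cramer's rule gives
\[
 \Delta\,\partial U=A^*-z^{q+c}+O(z^m),\qquad
 \Delta\,\partial U^*=z^cA-z^{q^*}+O(z^{m^*}).
\]
Hence $d$ divides the jumps of $U$ below $m$ and the jumps of $U^*$ below $m^*$. Finally, $t$ is a jump of $U$ exactly when $w+1-t$ is a jump of $U^*$, and $w+1-t<m^*$ means $t>m-W+1$.
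\end{proof}

\section{Even width: separation by parity}\label{sec:even}
For even width, the two congruences of Lemma~\ref{lem:jumps} are incompatible modulo two. This separates $B$ into two parts and splits the tiling into two smaller ones.

\begin{theorem}[Exclusion of even width]\label{thm:even}
The width $w$ is odd.
\end{theorem}

The proof follows Lemma~\ref{lem:below-s}. Throughout this section we suppose that $w$ is even, and we reflect if necessary so that $q\ge q^*$. Both $q$ and $q^*$ are even.

\subsection{Splitting the tiling}
Let $\Omega$ be the set of $t\in I\setminus X$ that exceed an odd number of elements of $X$.

\begin{lemma}[Separation]\label{lem:separation}
There are nonempty sets $R,R^*$ of positive integers with
\[
 B=R\sqcup(-W-R^*),\qquad \max R=m-q,\qquad \max R^*=m^*-q^*.
\]
The sets $U\cap[0,m)$ and $U^*\cap[0,m^*)$ are unions of pairs $\{2d,2d+1\}$. Every run of $B$ and every gap of $X$ has even length, $|X|$ is odd, and
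\begin{equation}\label{eq:split}
 \Omega=(2X\oplus R)\sqcup(W+R^*),\qquad
 \Omega^*=(2X^*\oplus R^*)\sqcup(W+R).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:jumps} with $d=2$, the jumps of $U$ below $m$ are even and those above $m-W+1$ are odd. There is thus no jump strictly between $m-W+1$ and $m$. Hence the interval $(-W,0)$ is contained in $B$ or disjoint from $B$. Now $B$ is disjoint from $-X$, and $X$ contains $0$, $W$ and a third element. Therefore $B\cap[-W,0]=\varnothing$, which defines $R$ and $R^*$.

The lower part $m-W-R^*$ of $U$ has only even jumps, and the upper part $m+R$ has only odd jumps. The jumps $0$ and $w+1$ show that both parts are nonempty. This gives the two maxima and the assertions about pairs and runs of $B$.

Cut each run of $B$ into pairs of consecutive integers. This partitions $I\setminus X$ into such pairs. The gaps of $X$ and the initial segment $[-m,0)$ of $I$ therefore have even length. Counting from $-m$, we see that a pair lies in $\Omega$ exactly when its smaller element is odd. The smaller element is odd for the pairs in $R$ and even for those in $-W-R^*$. Adding $2x$ preserves this parity, and negating a pair reverses it. This proves the first formula in \eqref{eq:split}.

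The elements of $W+R^*$ exceed all of $X$, so $|X|$ is odd. The map $t\mapsto W-t$ then carries the complement of $\Omega$ in $I\setminus X$ onto $\Omega^*$. This gives the second formula.
\end{proof}

In particular $q<m$ and $q^*<m^*$. Let $x_1$ and $x_1^*$ be the least positive elements of $X$ and $X^*$. Formula \eqref{eq:split} shows that
\begin{equation}\label{eq:first-gap}
 R\cap[1,x_1]=(0,x_1),\qquad R^*\cap[1,x_1^*]=(0,x_1^*).
\end{equation}

\begin{lemma}\label{lem:h-two}
Every run of $B$ has length two.
\end{lemma}

\begin{proof}
It suffices to prove $h=2$. Suppose $h=2\kappa$ with $\kappa>1$. Then $x_1=\kappa$, and $\kappa$ is odd because gaps have even length. By \eqref{eq:first-gap}, the interval $(0,\kappa)$ is a run of $B$.

In cases (I) and (III), $h$ divides $q$ and every element of $2X$. In case (III) this is Lemma~\ref{lem:alignment}, since $2W<q$. In case (I), apply that lemma at both ends and use $2W=q+q^*$. Lemma~\ref{lem:jumps} now says that the jumps $m+1$ and $m+\kappa$ of $U$ are congruent modulo $2\kappa$, which is false.

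In case (II), the reflected tiling covers $[0,h^*+h)$ by $U^*$ and $q^*+U$. Thus $2x_1^*\ge h^*+h$. It follows that $x_1^*>\kappa$ and that all elements of $2X$ other than $2W$ lie below $q$. By Lemma~\ref{lem:alignment}, the elements of $X\setminus\{W\}$ are multiples of $\kappa$. By \eqref{eq:first-gap}, the set $B$ has a run of length $x_1^*-1$, so $x_1^*\le2\kappa+1$.

Since $1\in R^*$, we have $2x_1^*+1\in\Omega^*$. The third element of $X^*$ is therefore at most $2x_1^*$. It has the form $x_1^*+j\kappa$, where $j$ is odd because gaps have even length. Hence $j=1$. The integer $t=x_1^*+\kappa+1$ lies in $\Omega^*$ and is at most $2x_1^*$. By \eqref{eq:split}, either $t\in R^*$ or $t>W$.

If $t\in R^*$, then also $t-h\in(0,x_1^*)\subseteq R^*$. This makes $h$ a common difference of $B$ and $2X$. If $t>W$, then $X=\{0,\kappa,W\}$ with $W=x_1^*+\kappa\ge2\kappa+1$. This is incompatible with $2\kappa+1\in2\kappa+R\subseteq\Omega$.
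\end{proof}

\subsection{The runs of \texorpdfstring{$X$}{X}}
We now have $1\in X$. Write $U\cap[0,m)=\{0,1\}+2D$ and $s=q/2$. Formulas \eqref{eq:tiling} and \eqref{eq:initial} give
\begin{equation}\label{eq:halved}
 [0,s)\subseteq X\oplus D,\qquad s\notin X+D.
\end{equation}
If $q^*>0$, the same holds for the reflection, with $s^*=W-s$.

\begin{lemma}\label{lem:odd-run}
If the first or last run of $X$ has odd length $\ell\ge3$, then $X$ has a run of length at most $(\ell-1)/2$.
\end{lemma}

\begin{proof}
Since \eqref{eq:split} is symmetric, it is enough to treat the first run. Then $\ell=\min\Omega$. If $\ell\in W+R^*$, then $X=[0,\ell)$ and $1\in R^*\subseteq\Omega^*$, although $1\in X^*$. Hence $\ell=\min R$. It follows that $(-\ell,0)$ is a run of $2X+B$, bounded by $-\ell\in-B$ and $0\in X$. Each run of $B$ is a pair, so $2X+B$ is a disjoint union of intervals, each twice as long as a run of $X$. One of these intervals lies in $(-\ell,0)$.
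\end{proof}

The next lemma uses only \eqref{eq:halved}. It therefore applies to the reflection when $q^*>0$.

\begin{lemma}\label{lem:below-s}
Suppose that the first run of $X$ has length $g<s$. Then:
\begin{enumerate}
\item $g\in D$, and $g$ is the greatest length of a run of $X$;
\item the jumps of $X$ below $s$ are multiples of $g$;
\item the block $J=[jg,jg+g)$ containing $s$ has no element $x+d$ with $x\in X$, $d\in D$ and $0<d<s$;
\item if $s-1\notin X$, then $g$ divides $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Directness gives $D\cap(0,g)=\varnothing$. Since $g\in X+D$ and $g\notin X$, we get $g\in D$, and (1) follows. Lemma~\ref{lem:blocks} gives (2) and shows that the elements of $D$ below $s$ are multiples of $g$. For a sum as in (3), the block containing $x$ lies below $s$ and is therefore contained in $X$. Its translate by $d$ is $J$, contrary to $s\notin X+D$. Finally, if $g\nmid s$, then $s-1\in J$, and (3) forces $s-1\in X$.
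\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $g$ be the length of the first run of $X$, so $2\le g\le s$. Suppose first that $g=s$. If $q^*<0$, then $W<s$ and $X$ is a single run of odd length, contrary to Lemma~\ref{lem:odd-run}. If $q^*>0$, then $s+1\notin X$, because no gap has length one. The first run of $X^*$ then has length $g^*<s^*\le s=g$. This contradicts Lemma~\ref{lem:below-s}(1) for the reflection.

Thus $g<s$, so $g\in D$ and $g$ is the greatest length of a run. We have $\max R>2$ because $1\notin R$, and $\max R^*>2$ because $|R^*|=2|D|\ge4$. Equivalently,
\begin{equation}\label{eq:room}
 q+2<m,\qquad q^*+2<m^*.
\end{equation}

\emph{The case of odd $g$.}
By Lemma~\ref{lem:odd-run}, there is a run $K$ of length at most $g-2$. Reflect, if necessary, so that $K$ lies below $s$. This keeps $q>0$ and \eqref{eq:room}, and the inequality $q\ge q^*$ is not used again in this case. Either $K=[0,s)$, or Lemma~\ref{lem:below-s} applies. In the second event the first run has length $g$, and $K$ begins at a multiple of $g$ and ends at $s-1$.

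In both events $s-1\in X$, so $s+1\notin X$. The integer $q+2$ is below $m$ and is not in $q+U^*$. Hence $s+1=x+d$ with $x\in X$ and $0<d\in D$. If $K=[0,s)$, then $d\le s+1<g$, so $d$ is a difference of $X$. This contradicts directness. Otherwise $s$ and $s+1$ lie in the same block. Lemma~\ref{lem:below-s}(3) and $s\notin D$ give $d=s+1$. Then
\[
 (g-2)+(s+1)=(s-1)+g
\]
has two representations in $X+D$, again a contradiction.

\emph{The case of even $g$ and $q^*>0$.}
Here $0<s<W$, so $s$ lies in a gap of $X$. The part of this gap below $s$ has length divisible by $g$. Indeed, it is empty or parts (2) and (4) of Lemma~\ref{lem:below-s} apply. The same holds for the part above $s$: if it is nonempty, then $g^*<s^*$, and the lemma applies to the reflection with $g^*=g$. The whole gap has odd length, contrary to Lemma~\ref{lem:separation}.

\emph{The case of even $g$ and $q^*<0$.}
This is case (III), so $W=s-1$. By Lemma~\ref{lem:below-s}, all runs but the last have length $g$, and all gaps have length divisible by $g$. Since $|X|$ is odd, the last run has odd length and is the shortest. Lemma~\ref{lem:odd-run} shows that it is a single point. By \eqref{eq:first-gap}, the last gap is as long as a run of $B$. Hence $g=2$ and $X^*\cap[0,5]=\{0,3,4\}$.

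Every element of $\Omega$, and thus of $R$, exceeds $W\ge4$. Since $1,2,5\in\Omega^*$, formula \eqref{eq:split} gives $R^*\cap[1,5]=\{1,2,5\}$. The least element of $\Omega$ outside $W+R^*$ is therefore $W+3$, so $W+3\in R$. Now $W+5$ lies in both $2+R$ and $W+R^*$. This contradicts \eqref{eq:split}.
\end{proof}

\section{Odd width: valuations and the classification}\label{sec:odd}
For odd width, the whole of $B$ lies in the range controlled by Lemma~\ref{lem:blocks}. The jumps of $X$ of small $2$-adic valuation can then be computed exactly. Comparing them with the initial segment of $X$ determines the pair.

\subsection{The functional equation}
\begin{lemma}[Structure for odd width]\label{lem:odd-structure}
The numbers $q,q^*$ are positive, and $m,m^*$ are even and greater than $w$. There are a set $D$ and an integer $g\ge2$ such that
\[
 U=U^*=\{0,1\}+2D,\qquad \{0,g\}\subseteq D\subseteq g\Z,
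\]
\[
 [0,m/2)\subseteq X\oplus D,\qquad [0,m^*/2)\subseteq X^*\oplus D.
\]
\end{lemma}

\begin{proof}
The statement is symmetric, so assume $q\ge q^*$. By Theorem~\ref{thm:even}, both $q$ and $q^*$ are odd. Since $h$ is even, case (III) is impossible. Lemma~\ref{lem:alignment} gives $q>m$, which means $w<m$.

By \eqref{eq:initial} and Lemma~\ref{lem:blocks}, the jumps of $U$ below $m$ are multiples of $h$. In particular $h^*\equiv w+1\equiv0\pmod2$, which excludes case (II). We are in case (I), so every run of $U$ has length $h$. Lemma~\ref{lem:alignment} for the reflection gives $w<m^*$.

Every gap of $X$ now has length divisible by $h$. Since $h/2$ is the least positive element of $X$, this forces $h=2$ and $1\in X$. Thus $U=\{0,1\}+2D$ and $U^*=\{0,1\}+2D'$, where $D'=\max D-D$. The intervals $[0,m)$ and $[0,m^*)$ are unions of pairs, so $m$ and $m^*$ are even. Formula \eqref{eq:initial} gives $[0,m/2)\subseteq X\oplus D$ and $[0,m^*/2)\subseteq X^*\oplus D'$. Both intervals contain $\max D$, so Lemma~\ref{lem:agreement} gives $D'=D$.

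As $\beta\ge3$, the set $D$ has a least positive element $g$. Then $[0,g)$ is the first run of $X$, so $g\ge2$. Lemma~\ref{lem:blocks} gives $D\subseteq g\Z$.
\end{proof}

Put $Y=X-m$ and $\mu=\partial Y$. The translate $(Y,U)$ is an Ulrich pair with interval $[-2m,\,2m^*-w+1)$. For $j\ge0$, define
\[
 \pi_j=z^{-2^jw}\,(1-z^{2^{j+1}})\,D(z^2)D(z^4)\cdots D(z^{2^{j+1}}).
\]
Then $\pi_0=\partial(-U)$ and $\pi_{j+1}(z)=D(z^2)\pi_j(z^2)$. Multiplying the generating function of the tiling by $1-z$ gives
\begin{equation}\label{eq:mahler}
 \mu(z)+D(z^2)\mu(z^2)=z^{-2m}-z^{2m^*-w+1}-\pi_0.
\end{equation}
The inclusion $[0,m/2)\subseteq X\oplus D$ gives
\begin{equation}\label{eq:start}
 \mu=\frac{z^{-m}}{D(z)}+O(z^{-m/2}).
\end{equation}
Since $g<m/2$, the two lowest terms of $\mu$ are $z^{-m}-z^{-m+g}$.

Let $\nu$ be the $2$-adic valuation, and put $v=\nu(g)$. Write $\mu_j$ for the sum of the terms of $\mu$ whose exponents have valuation $j$. Define $\eta_j$ in the same way from $z^{-2m}-z^{2m^*-w+1}$. The exponents of $D(z^2)$, among them $w-1$, are divisible by $2^{v+1}$. Hence \eqref{eq:mahler} implies
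\begin{equation}\label{eq:recursion}
 \mu_0=-\pi_0,\qquad
 \mu_j(z)=-D(z^2)\mu_{j-1}(z^2)+\eta_j\quad(1\le j\le v).
\end{equation}
In this range $\eta_j=0$ unless $j=\nu(2m)$ or $j=\nu(2m^*)$.

\subsection{The endpoints of the interval}
\begin{proposition}[Determination of the endpoints]\label{prop:endpoints}
The integer $v$ is even and positive, $g=2^v$, and $m=m^*=2^{v-1}w$. Moreover, $\mu_{v-1}=\pi_{v-1}$.
\end{proposition}

\begin{proof}
\emph{The odd jumps.}
We have $\mu_0=-z^{-w}(1-z^2)D(z^2)$, and no terms cancel in this product. Suppose that $g$ is odd. The lowest odd jump of $Y$ is then $-m+g$, and a run of $Y$ begins two steps later. Thus $g+2\in X$. Since $2\in X$ and $g\in D$, this contradicts directness. Suppose that $g=2$. The term $-z^{-1}$ of $\mu_0$ shows that $-2\in Y$. Since $4\in U$, the integer $0$ lies in both $2Y+U$ and $-U$. We conclude that $v\ge1$ and $g\ne2$.

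\emph{Endpoints of valuation at most $v$.}
Let $j=\min(\nu(2m),\nu(2m^*))$, and suppose $j\le v$. After a reflection, we may assume $j=\nu(2m)$. By \eqref{eq:recursion}, $\mu_{j-1}=(-1)^j\pi_{j-1}$. Since $2^j<2g$, its two lowest terms are
\[
 (-1)^jz^{-2^{j-1}w}(1-z^{2^j}).
\]
Both $-m$ and $-m+g$ have valuation $j-1$, so these terms equal $z^{-m}(1-z^g)$. Hence $j$ is even, $g=2^j$ and $m=2^{j-1}w$. In particular $j=v$.

It follows that $\nu(2m)\ge v$ and $\nu(2m^*)\ge v$ in all cases, and that $\mu_{v-1}=(-1)^v\pi_{v-1}$. The computation just made applies at each end where the valuation equals $v$. By symmetry, it remains only to exclude $\nu(2m)>v$.

\emph{Endpoints of valuation greater than $v$.}
Suppose $\nu(m)\ge v$. By \eqref{eq:recursion}, $\mu_v$ agrees with $(-1)^{v+1}\pi_v$ in negative degrees. There is a $\delta\in\{0,1\}$ such that $-m+ig$ has valuation $v$ exactly when $i\equiv\delta\pmod2$. Write $D=gC$ and $y=z^g$, so that $D(z)=C(y)$ and $1/C(y)=1-y+\cdots$. Let $(-y)^\delta\,\Gamma(y)$ be the sum of the terms of $1/C(y)$ whose exponents are congruent to $\delta$ modulo two. Then $\Gamma(0)=1$, and \eqref{eq:start} gives
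\[
 \mu_v=z^{-m}(-y)^\delta\,\Gamma(y)+O(z^{-m/2}).
\]
Comparison of the lowest terms gives $m=2^vw+\delta g$. After division by the lowest term, we obtain
\begin{equation}\label{eq:comparison}
 (1-z^{2^{v+1}})\,C(y^2)C(y^4)\cdots C(y^{2^{v+1}})=\Gamma(y)+O(z^L),
 \qquad L=2^{v-1}w-\frac{\delta g}2.
\end{equation}
Since $w>2g$, we have $L>g$. If $g\ne2^v$, then $2^{v+1}<g$, and the term $-z^{2^{v+1}}$ occurs only on the left. Thus $g=2^v$, and $v\ge2$ because $g\ne2$. The first factor in \eqref{eq:comparison} is now $1-y^2$.

Let $\ell\ge2$ be the length of the first run of $C$. Then $w>2(\ell-1)g$, and so $m/2\ge L>(4\ell-5)g\ge\ell g$. The sum $[0,g)+g[0,\ell)$ covers $[0,\ell g)$, and $\ell g\notin D$. It follows that
\begin{equation}\label{eq:second-run}
 X\cap[0,\ell g]=[0,g)\cup\{\ell g\}.
\end{equation}
Directness then gives $C\cap[\ell,2\ell)=\varnothing$. Consequently
\[
 1/C(y)=1-y+y^\ell-y^{\ell+1}+O(y^{2\ell}),
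\]
and the left side of \eqref{eq:comparison} is $(1-y^{2\ell})(1+y^4)+O(y^8)$. The comparison is valid through $y^{4\ell-5}$. If $\ell=2$, the coefficient of $y^2$ is zero on the left and one on the right. If $\ell\ge3$, the coefficient of $y^4$ is one on the left. For either value of $\delta$, it is one on the right only when $\ell=4$.

Thus $\ell=4$. Apply Lemma~\ref{lem:blocks} to $C$ and $\{i:ig\in X\}$, whose direct sum contains every nonnegative integer below $m/(2g)$. Since $m\ge4w$, this range contains all jumps of $C$. These jumps are therefore multiples of four. In particular, every element of $U$ is at distance $2g$ from another element of $U$.

By \eqref{eq:second-run}, the set $X$ contains $0$ and $4g$ but not $2g$. The set $I\setminus X$ is a union of translates of $U$, because $U=U^*$. The translate that contains $2g$ must also contain $0$ or $4g$. This contradiction completes the proof.
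\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Keep the notation $D=gC$ and $y=z^g$, and put $e=v+1$. By Proposition~\ref{prop:endpoints}, the integer $e$ is odd and at least three. Every exponent of $z^{-m}/D(z)$ has valuation $v-1$. Comparing \eqref{eq:start} with $\mu_{v-1}=\pi_{v-1}$ gives
\begin{equation}\label{eq:product}
 (1-y)\,C(y)C(y^2)\cdots C(y^{2^{e-1}})=1+O(z^{m/2}).
\end{equation}
Since $m/2\ge w>2g\max C$, this identity holds through degree $2\max C$ in $y$. In that range it determines each coefficient of $C(y)$ from the preceding ones. By uniqueness of binary expansions, the series
\[
 C_\infty(y)=\prod_{i\ge0}\bigl(1+y^{2^{ei}}\bigr)
\]
satisfies \eqref{eq:product} with no error term. Hence $C(y)$ and $C_\infty(y)$ agree through degree $2\max C$.

Choose $r\ge2$ with $2^{e(r-2)}\le\max C<2^{e(r-1)}$. The exponents of $C_\infty$ below $2^{e(r-1)}$ form the set $B_{r-1,e}$, and all of them are less than $2\max C$. Thus $C=B_{r-1,e}$, and
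\[
 U=\{0,1\}+2^eC=B_{r,e}.
\]
By Proposition~\ref{prop:endpoints}, the interval of $(Y,U)$ is $[-2^{e-1}w,\,(2^{e-1}-1)w]$. This is $P_{e-1}$.

The pairs $(Y,U)$ and $(X_{r,e},U)$ therefore have the same interval. The difference $Z(z)=Y(z)-X_{r,e}(z)$ satisfies $Z(z)=-U(z)Z(z^2)$. If $Z\ne0$, the difference $\sigma\ge0$ between its highest and lowest exponents would satisfy $\sigma=w+2\sigma$. Hence $Z=0$ and $Y=X_{r,e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-classification}]
If (1) holds, Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:pairs} give $\beta=2^r$ and $N=2^{re}$ with $e$ odd. The variety determines $r$ and $e$, so the bundle is unique. Conversely, suppose that (2) holds. The equation $k\beta+k+\beta=\beta^e$ gives $e\ge3$ and $k=(\beta^e-\beta)/(\beta+1)$. Theorem~\ref{thm:intro-existence} then provides the bundle.
\end{proof}

\end{document}
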